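\documentclass[a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{introhyp}{Theorem~\ref{thrm:hyperplanes}}
\newtheorem*{introrig}{Theorem~\ref{thrm:rigidity}}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\pol}{\mathcal{P}}
\newcommand{\EMod}{\operatorname{Mod}^{\pm}}
\DeclareMathOperator{\Aut}{Aut}

\title{Minimal vertices in the polygonalisation complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bell, Disarlo and Tang that the hyperplanes of the polygonalisation complex of a surface are embedded, two-sided, separating and in bijection with the arcs of the surface.
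By cutting the surface into a single polygon, we reduce it to an observation about the diagonals that separate two sides.

The same polygon, together with its gluing, can be read off from the complex.
This yields their two rigidity theorems at once, without appeal to the rigidity of the arc graph or of the flip graph.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the polygonalisation complex $\pol(S)$, which Bell, Disarlo and Tang \cite{BDT} associate to a marked surface $S$.
Its vertices are the ways of cutting $S$ into polygons along arcs, and its edges add or remove one arc.
As in \cite{BDT}, we assume that a triangulation of $S$ has $F(S) \geq 3$ triangles, which excludes finitely many surfaces.

Although this cube complex is rarely CAT(0), its hyperplanes separate it just as they would in the CAT(0) case \cite{Sageev}.
Our first aim is a simpler proof of this, the main theorem of their paper \cite[Theorem~3.8]{BDT}.

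\begin{introhyp}
Labelling each edge by the arc that it adds or removes gives a bijection between the hyperplanes of $\pol(S)$ and the arcs of $S$.
The hyperplane $H_\alpha$ of an arc $\alpha$ is embedded and two-sided.
Its complement has two components, one containing the polygonalisations that use $\alpha$ and the other containing those that do not.
\end{introhyp}

The difficulty is to connect any two polygonalisations from which $\alpha$ can be removed through others of the same kind.
The proof in \cite{BDT}, the only one that we know of, takes a path of flips from \cite{DisarloParlier} and repairs it twice.
An induction with three cases clears the bad triangulations, and then detours around pentagons clear the bad flips.
We move in the opposite direction and delete arcs until a single polygon is left.
This polygon has at least five sides, and one observation about its diagonals (Lemma~\ref{lem:diagonals}) takes the place of both repairs.
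The pentagon detour \cite[Lemma~3.5]{BDT} is in effect its smallest case.

Polygonalisations with a single polygon are also easy to recognise from their links (Lemma~\ref{lem:minimal}).
From this we obtain:

\begin{introrig}
Every isomorphism $\pol(S) \to \pol(S')$ is induced by a homeomorphism $S \to S'$, which is unique up to isotopy.
\end{introrig}

This contains the other two theorems announced in \cite{BDT}: that $\pol(S)$ determines $S$, and that its automorphism group is the extended mapping class group.
There, the first is proved through the crossing graph of the hyperplanes and the second through the failure of Gromov's link condition.
Both proofs end by quoting rigidity theorems for arc graphs and flip graphs \cite{IrmakMcCarthy} \cite{Disarlo} \cite{KorkmazPapadopoulos} \cite{AKP}.
We need none of these tools, and we do not revisit the results of \cite{BDT} about them.

Several of our ingredients are known, and we prove them for completeness.
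The description of the cubes and the reduction of Theorem~\ref{thrm:hyperplanes} to Proposition~\ref{prop:boundary} follow \cite{BDT}.
Lemma~\ref{lem:surgery} is the surgery argument of Hatcher \cite{Hatcher} and Mosher \cite{Mosher}.
Lemma~\ref{lem:ears}(2) and its proof are essentially \cite[Lemma~2.2]{CSZ}.
Spreading an identity from one triangulation along flips is a standard step that goes back to Ivanov \cite{Ivanov}.
Decompositions into one polygon are classical; see \cite{Bene} for their relation to flips.

\section{Preliminaries}

Throughout, $S$ is a compact, connected, orientable surface with finitely many marked points.
There is at least one marked point, and at least one on each boundary component.
Homeomorphisms preserve the set of marked points and isotopies fix it.
The \emph{extended mapping class group} $\EMod(S)$ consists of the isotopy classes of all self-homeomorphisms of $S$.

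\subsection{Arcs and polygons}

An \emph{arc} is the isotopy class of a simple path between marked points that is neither null-homotopic nor parallel to a boundary segment.
We write $\calA(S)$ for the set of arcs and $\iota(\alpha, \beta)$ for the least number of interior crossings of $\alpha$ and $\beta$.
A \emph{multiarc} is a set of arcs, no two of which cross.
Every multiarc lies in a maximal one, called a \emph{triangulation}.
If $S$ has genus $g$, $b$ boundary components, $s$ interior marked points and $p$ boundary marked points then a triangulation cuts it into
\[ F(S) = 4g + 2b + 2s + p - 4 \]
triangles.
Our standing assumption is that $F(S) \geq 3$.

A multiarc $P$ is a \emph{polygonalisation} if cutting along it leaves only \emph{polygons}: discs with at least three sides and no interior marked points.
We always regard these as cut open, so their corners and sides are distinct even when they are identified in $S$.
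Each arc of $P$ gives two sides, and the remaining sides lie in $\partial S$.
We abbreviate $P \cup \{\alpha\}$ and $P - \{\alpha\}$ to $P + \alpha$ and $P - \alpha$.
An arc $\alpha \in P$ is \emph{removable} if $P - \alpha$ is a polygonalisation.

We will use the following standard facts freely.
The first is evident once arcs are drawn as hyperbolic geodesics, so that the polygons are convex ideal polygons.
\begin{itemize}
\item The arcs that can be added to $P$ correspond bijectively to the diagonals of its polygons.
Two of them cross exactly when they lie in one polygon and their endpoints alternate.
Any multiarc containing $P$ is a polygonalisation.
\item An arc of $P$ is removable exactly when its two sides belong to different polygons, and removing it merges these.
In particular, it stays removable when further arcs are added.
\end{itemize}
We call $P$ \emph{minimal} if it has no removable arc.
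As $S$ is connected, this means that $P$ has just one polygon.
Triangulating that polygon shows that it has $F(S) + 2 \geq 5$ sides.

\subsection{The polygonalisation complex}

The vertices of $\pol(S)$ are the polygonalisations of $S$.
Whenever $\alpha$ is removable from $P$, there is an edge from $P$ to $P - \alpha$ with \emph{label} $\alpha$.
Every embedded copy of the $1$--skeleton of a cube is filled with a cube.

Declaring the opposite edges of each square to be \emph{parallel} generates an equivalence relation on edges.
A \emph{midcube} is the slice of a cube $[0,1]^k$ on which one coordinate is $\frac{1}{2}$.
A \emph{hyperplane} $H$ consists of the midcubes that meet the edges of one parallel class.
It is \emph{embedded} if it includes at most one midcube of each cube.
It is \emph{two-sided} if the cubes that it meets form a product $H \times [0,1]$.

Following \cite{BDT}, we write $\pol_\alpha(S)$ and $\overline{\pol_\alpha}(S)$ for the subcomplexes spanned by the polygonalisations that do and do not contain $\alpha$, respectively.
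Those from which $\alpha$ is removable span $\partial \pol_\alpha(S) \subseteq \pol_\alpha(S)$.

\section{The cubical structure of \texorpdfstring{$\pol(S)$}{P(S)}}

\subsection{The cubes of \texorpdfstring{$\pol(S)$}{P(S)}}
\label{sec:cubes}

Around an embedded $4$--cycle, every label occurs an even number of times and consecutive labels differ.
So opposite edges have the same label, and therefore so do parallel edges.
It follows that the vertices of a $k$--cube are obtained from any one of them by adding or removing $k$ distinct arcs in all possible ways.

Identify each polygonalisation with its indicator function.
Then $\pol(S)$ is the union of those faces of $[0,1]^{\calA(S)}$ whose vertices are all polygonalisations.
We write $x_\alpha \colon \pol(S) \to [0,1]$ for the coordinate belonging to $\alpha$.

\begin{lemma}[Surgery lemma]
\label{lem:surgery}
The polygonalisations containing a given multiarc $A$ span a connected subcomplex.
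In particular, $\pol(S)$ and $\pol_\alpha(S)$ are connected.
\end{lemma}

\begin{proof}
Fix a triangulation $\calT \supseteq A$.
Given a polygonalisation $P$ and an arc $\gamma \in \calT$, we find a path from $P$ to a polygonalisation containing $\gamma$ along which no arc of $\calT$ is removed.
Doing this for each $\gamma$ in turn joins any $P \supseteq A$ to $\calT$ as required.

We induct on $\sum_{\beta \in P} \iota(\gamma, \beta)$.
If this is zero then $P + \gamma$ will do.
Otherwise, put $\gamma$ in minimal position with $P$ and follow it from one end until it first crosses an arc $\beta \in P$.
Note that $\beta \notin \calT$.
This segment runs inside a polygon, from a corner $v$ to a side $s$ given by $\beta$.
By minimal position, $v$ is not an endpoint of $s$.

Consider the triangle spanned by $v$ and $s$, shown on the left of Figure~\ref{fig:polygons}.
Its other two sides can be drawn by running beside the segment and then turning left or right along $\beta$.
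Together they therefore cross $\gamma$ at most $\iota(\gamma, \beta) - 1$ times, and so neither of them is $\beta$.
Add to $P$ whichever of them are diagonals.
Now $\beta$ gives exactly one side of the triangle, so we may remove it.
This lowers the sum.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick, scale=0.95]
\begin{scope}[shift={(-3.3,0)}]
	\fill [blue!10] (-1.8,0) -- (1.4,0.6) -- (1.4,-0.6) -- cycle;
	\draw (-1.8,0) -- (-1,1.1) -- (0.4,1.2) -- (1.4,0.6) -- (1.4,-0.6) -- (0.4,-1.2) -- (-1,-1.1) -- cycle;
	\draw [blue, dashed] (1.4,0.6) -- (-1.8,0) -- (1.4,-0.6);
	\draw [red, ->] (-1.8,0) -- (2,0) node [right] {$\gamma$};
	\node [left] at (-1.8,0) {$v$};
	\node [right] at (1.4,0.35) {$s$};
\end{scope}
\begin{scope}[shift={(3,0)}]
	\coordinate [label=above left:{$u_1$}] (u1) at (-1.7,0.6);
	\coordinate [label=above:{$u_2$}] (u2) at (0,1.2);
	\coordinate [label=above right:{$u_3$}] (u3) at (1.7,0.6);
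	\coordinate [label=below left:{$v_1$}] (v1) at (-1.7,-0.5);
	\coordinate [label=below:{$v_2$}] (v2) at (-0.65,-1.2);
	\coordinate [label=below:{$v_3$}] (v3) at (0.65,-1.2);
	\coordinate [label=below right:{$v_4$}] (v4) at (1.7,-0.5);
	\draw (u1) -- (u2) -- (u3) -- (v4) -- (v3) -- (v2) -- (v1) -- cycle;
	\draw [red] (u1) -- (v4);
	\draw [red] (u3) -- (v1);
	\draw [blue, dashed] (u1) -- (v2) -- (u3);
	\node [left] at (-1.7,0.05) {$s$};
	\node [right] at (1.7,0.05) {$t$};
\end{scope}
\end{tikzpicture}
\caption{Surgery along $\gamma$, and joining two diagonals of $D(s,t)$.}
\label{fig:polygons}
\end{figure}

\subsection{The hyperplanes of \texorpdfstring{$\pol(S)$}{P(S)}}

For distinct sides $s$ and $t$ of a polygon, let $D(s,t)$ be the set of diagonals that separate $s$ from $t$.

\begin{lemma}[Diagonal lemma]
\label{lem:diagonals}
Let $s$ and $t$ be distinct sides of an $n$--gon.
If $n \geq 4$ then $D(s,t)$ is non-empty.
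If $n \geq 5$ then any two of its elements are joined by a sequence in $D(s,t)$ whose consecutive terms do not cross.
\end{lemma}

\begin{proof}
Let $u_1, \ldots, u_a$ and $v_1, \ldots, v_b$ be the corners on the two boundary paths from $s$ to $t$, where $1 \leq a \leq b$ and $a + b = n$.
Then $D(s,t)$ consists of all the segments $u_i v_j$ other than $s = u_1 v_1$ and $t = u_a v_b$.
There are $ab - 2 \geq n - 3$ of these.
If $n \geq 5$ then $b \geq 3$, so every $u_i v_2$ lies in $D(s,t)$.
Hence
\[ u_i v_j, \quad u_i v_2, \quad u_k v_2, \quad u_k v_l \]
is the required sequence from $u_i v_j$ to $u_k v_l$, as consecutive terms share a corner.
\end{proof}

Fix an arc $\alpha$.
For a polygonalisation $P \ni \alpha$, let
\[ U(P) = \{ Q \supseteq P \; : \; Q \text{ is a polygonalisation from which $\alpha$ is removable} \}. \]

\begin{lemma}
\label{lem:one_component}
Any two elements of $U(P)$ are joined by a path in $\partial \pol_\alpha(S)$.
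\end{lemma}

\begin{proof}
Shrinking $P$ can only enlarge $U(P)$, so we may assume that no arc other than $\alpha$ is removable from $P$.
If $\alpha$ is removable then each $Q \in U(P)$ is joined to $P$ in $\partial \pol_\alpha(S)$ by deleting the arcs of $Q - P$ one at a time.

Otherwise $P$ is minimal, and $\alpha$ gives two sides $s$ and $t$ of a polygon with at least five sides.
A polygonalisation $Q \supseteq P$ lies in $U(P)$ exactly when it contains some $\delta \in D(s,t)$.
Deleting arcs then joins it to $P + \delta$ within $U(P)$.
If $\delta, \delta' \in D(s,t)$ do not cross then $P + \delta$ is joined to $P + \delta'$ through $P + \delta + \delta'$.
Lemma~\ref{lem:diagonals} completes the proof.
\end{proof}

\begin{proposition}
\label{prop:boundary}
The subcomplex $\partial \pol_\alpha(S)$ is non-empty and connected.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:diagonals}, the set $U(P)$ is non-empty unless $\alpha$ gives two sides of one triangle of $P$.
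The third side of such a folded triangle is an arc, for if it lay in $\partial S$ then $F(S)$ would be $1$.
Let $L \subseteq \calA(S)$ be the set, possibly empty, of all arcs that enclose $\alpha$ in this way.

If $P \ni \alpha$ contains some $\lambda \in L$ then the triangle with sides $\alpha, \alpha, \lambda$ is the only polygon of $P$ adjacent to $\alpha$.
So $\lambda$ is the only arc of $L$ in $P$, and it is removable.
Hence, for every polygonalisation $P \ni \alpha$, the multiarc $P - L$ is a polygonalisation containing $\alpha$ and $U(P - L)$ is non-empty.
By Lemma~\ref{lem:one_component}, this set lies in a single component $c(P)$ of $\partial \pol_\alpha(S)$.

If $P \subseteq Q$ then $U(Q - L) \subseteq U(P - L)$ and so $c(P) = c(Q)$.
As $\pol_\alpha(S)$ is connected, $c$ is constant.
But each vertex $P$ of $\partial \pol_\alpha(S)$ lies in $U(P - L)$, and so in $c(P)$.
\end{proof}

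\begin{theorem}
\label{thrm:hyperplanes}
The labelling of edges induces a bijection between the hyperplanes of $\pol(S)$ and $\calA(S)$.
The hyperplane $H_\alpha$ of an arc $\alpha$ is embedded and two-sided.
Its complement has two components, which deformation retract to $\pol_\alpha(S)$ and $\overline{\pol_\alpha}(S)$.
\end{theorem}

\begin{proof}
The edges labelled $\alpha$ are the $\{P, P - \alpha\}$ with $P$ a vertex of $\partial \pol_\alpha(S)$, and adjacent vertices give opposite edges of a square.
By Proposition~\ref{prop:boundary}, such edges exist and are all parallel.
Since parallel edges have the same label, this proves the bijection.

In the coordinates of Section~\ref{sec:cubes} we therefore have $H_\alpha = \{x_\alpha = \frac{1}{2}\}$.
This meets each cube in at most one midcube.
The cubes that it meets form $H_\alpha \times [0,1]$, with $x_\alpha$ as the second coordinate.
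Its complement is the disjoint union of the open sets $\{x_\alpha > \frac{1}{2}\}$ and $\{x_\alpha < \frac{1}{2}\}$.
Pushing $x_\alpha$ to $1$ or $0$ retracts these to $\pol_\alpha(S)$ and $\overline{\pol_\alpha}(S)$.

The first of these is connected by Lemma~\ref{lem:surgery}.
From any vertex of the second, follow a path in $\pol(S)$ towards $\pol_\alpha(S)$ and stop just before $\alpha$ is first added.
We arrive at $P - \alpha$ for some vertex $P$ of $\partial \pol_\alpha(S)$.
Such vertices span a copy of $\partial \pol_\alpha(S)$ inside $\overline{\pol_\alpha}(S)$, so $\overline{\pol_\alpha}(S)$ is connected too.
\end{proof}

\begin{remark}
The two diagonals that separate opposite sides of a quadrilateral cross, so Lemma~\ref{lem:diagonals} does need five sides.
Accordingly, the bijection fails for the once-marked torus, where $F(S) = 2$: these diagonals give two edges with the same label in a complex with no squares.
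\end{remark}

\section{Rigidity of \texorpdfstring{$\pol(S)$}{P(S)}}

For a polygon $\calR$, let $G(\calR)$ be the graph whose vertices are the diagonals of $\calR$, two being adjacent when they cross.
An \emph{isomorphism} of polygons is a bijection of their corners that preserves adjacency.

\begin{lemma}[Ear lemma]
\label{lem:ears}
Let $\calR$ and $\calR'$ be polygons with at least five sides.
\begin{enumerate}
\item The graph $G(\calR)$ is connected and not complete.
\item Every isomorphism $G(\calR) \to G(\calR')$ is induced by a unique isomorphism $\calR \to \calR'$.
\item A pair $\{s,t\}$ of sides of $\calR$ is determined by $D(s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\calR$ have $n$ sides.
The \emph{ear} $\varepsilon_v$ at a corner $v$ is the diagonal joining the two neighbours of $v$.
As $n \geq 5$, different corners have different ears.
A diagonal crosses $\varepsilon_v$ exactly when it ends at $v$.
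So the ears induce an $n$--cycle in $G(\calR)$, in the same order as the corners, and every diagonal is determined by the two ears that it crosses.
This gives (1).

A diagonal with $i$ corners strictly to one side crosses $i(n - 2 - i)$ others.
This is least exactly when $i = 1$ or $i = n - 3$, that is, for the ears.
Hence an isomorphism of graphs carries the cycle of ears to the cycle of ears, and it is determined by its restriction to this cycle.
This gives (2).

Finally, $\varepsilon_v \in D(s,t)$ exactly when $v$ is an endpoint of just one of $s$ and $t$.
So $D(s,t)$ determines the boundary of the chain $s + t$ modulo two.
The only other set of sides with this boundary is the complement of $\{s,t\}$, which has $n - 2 \geq 3$ elements.
This gives (3).
\end{proof}

For a polygonalisation $P$, let $G(P)$ be the graph whose vertices are the edges of $\pol(S)$ at $P$, two being adjacent when they do \emph{not} span a square.
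We name these edges by their labels, which are the diagonals and the removable arcs of $P$.

\begin{lemma}[Characterisation of minimal vertices]
\label{lem:minimal}
A polygonalisation $P$ is minimal if and only if $G(P)$ is connected and not complete.
\end{lemma}

\begin{proof}
If $P$ is minimal, with polygon $\calR$, then $G(P) = G(\calR)$ and Lemma~\ref{lem:ears}(1) applies.
Otherwise, two distinct polygons of $P$ share a non-empty set $B$ of arcs.
After removing any $\beta \in B$, no other arc of $B$ is removable.
However, every removable arc outside $B$ stays removable and every diagonal stays a diagonal.
So the neighbours of $\beta$ in $G(P)$ are exactly $B - \beta$, and $B$ spans a complete component of $G(P)$.
\end{proof}

Now let $S'$ be any marked surface and let $\phi \colon \pol(S) \to \pol(S')$ be an isomorphism.
Adding two disjoint diagonals to a minimal polygonalisation gives a square in $\pol(S)$, so $\pol(S')$ contains a square too.
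The largest vertex of a square has at least three polygons.
Thus $F(S') \geq 3$ and all of the above applies to $S'$.
In particular, $\phi$ preserves minimality by Lemma~\ref{lem:minimal}.

\begin{lemma}
\label{lem:arcs}
There is a bijection $\phi_* \colon \calA(S) \to \calA(S')$ such that $\phi(P) = \phi_*(P)$ for every polygonalisation $P$.
\end{lemma}

\begin{proof}
Using Theorem~\ref{thrm:hyperplanes}, define $\phi_*$ by $\phi(H_\alpha) = H_{\phi_*(\alpha)}$.
Given $\alpha$, choose a vertex $Q$ of $\partial \pol_\alpha(S)$ and a minimal polygonalisation $M \subseteq Q - \alpha$.
Then $\alpha$ labels an edge at $M$, so $\phi_*(\alpha)$ labels an edge at $\phi(M)$.
As $\phi(M)$ is minimal, $\phi_*(\alpha) \notin \phi(M)$.
Therefore $\phi$ takes the side of $H_\alpha$ that omits $\alpha$ to the side of $H_{\phi_*(\alpha)}$ that omits $\phi_*(\alpha)$.
That is, $\alpha \in P$ if and only if $\phi_*(\alpha) \in \phi(P)$.
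\end{proof}

\begin{theorem}
\label{thrm:rigidity}
Every isomorphism $\phi \colon \pol(S) \to \pol(S')$ is induced by a homeomorphism $S \to S'$, which is unique up to isotopy.
\end{theorem}

\begin{proof}
Choose a minimal polygonalisation $M$ of $S$, and let $\calR$ and $\calR'$ be the polygons of $M$ and $\phi(M)$.
By Lemma~\ref{lem:ears}(2), there is an isomorphism $h \colon \calR \to \calR'$ that agrees with $\phi_*$ on diagonals.

Let $\beta \in M$ give the sides $s, t$ of $\calR$, and let $\phi_*(\beta)$ give the sides $s', t'$ of $\calR'$.
A diagonal $\delta$ lies in $D(s,t)$ exactly when $M + \delta - \beta$ is a polygonalisation, and likewise in $S'$.
So Lemma~\ref{lem:arcs} gives
\[ D(s', t') = \phi_*(D(s,t)) = D(h(s), h(t)). \]
Hence $\{s', t'\} = \{h(s), h(t)\}$ by Lemma~\ref{lem:ears}(3).
As $\phi_*(M) = \phi(M)$, this shows that $h$ carries the side pairing of $\calR$ onto that of $\calR'$.
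Both surfaces are orientable, so the pairings determine the gluings.
Thus $h$ descends to a homeomorphism $f \colon S \to S'$ that agrees with $\phi_*$ on $M$ and on its diagonals.

The permutation $\psi = f^{-1} \phi_*$ of $\calA(S)$ preserves polygonalisations and fixes each arc of any triangulation containing $M$.
Recall that a \emph{flip} replaces a removable arc $\beta$ of a triangulation $\calT$ by the only other diagonal $\beta'$ of $\calT - \beta$.
If $\psi$ fixes each arc of $\calT$ then it preserves $\{\beta, \beta'\}$, and so fixes $\beta'$ as well.
Two triangulations containing a common polygonalisation are related by flips, since inside each polygon both can be flipped to the fan at a chosen corner.
By Lemma~\ref{lem:surgery}, any two triangulations are therefore related by flips.
Hence $\psi$ fixes every arc, and $f$ induces $\phi$.

For uniqueness, suppose that a homeomorphism $g$ of $S$ acts trivially on $\pol(S)$.
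Every arc labels an edge, so $g$ fixes every arc.
After an isotopy, $g$ preserves a union of representatives of the arcs of $M$ and so induces a homeomorphism of $\calR$.
This fixes every diagonal, and so every corner by Lemma~\ref{lem:ears}(2).
After a further isotopy $g$ is the identity on $M \cup \partial S$.
Alexander's trick in $\calR$ now shows that $g$ is isotopic to the identity.
\end{proof}

In particular, we recover \cite[Theorems~3.18 and~4.7]{BDT}.

\begin{corollary}
Suppose that $F(S) \geq 3$.
Then $\pol(S')$ is isomorphic to $\pol(S)$ precisely when $S'$ is homeomorphic to $S$, and the action on $\pol(S)$ identifies $\EMod(S)$ with $\Aut(\pol(S))$. \qed
\end{corollary}

\end{document}
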